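\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\title{A direct proof of the asymptotic power bound\\ for tests in quantum statistical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In classical statistics, the local power of a test about a scalar functional is bounded by applying the Neyman--Pearson lemma along a least favourable direction. Karmakar, Lahiry and Yamagata recently proved the corresponding maximin bound for quantum locally asymptotically normal models with an asymptotically $\cD$-invariant central sequence. Their proof combines the quantum asymptotic representation theorem with a Hunt--Stein theorem on a von Neumann algebra. We give a short proof from the definitions that uses neither result and constructs no limit experiment. The test is averaged over finitely many powers of one unitary, generated by the efficient score. The average almost commutes with the score, so the classical argument applies to it, and the averaging changes only a nuisance parameter. We obtain the one-sided and two-sided bounds, together with their attainment, in their full generality. Asymptotic level suffices, and the two-sided bound does not need unbiasedness.
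\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A test in a quantum experiment consists of a measurement and a decision. An upper bound on its power must therefore hold for all measurements at once, including collective measurements that do not commute with the observable one would naturally use. This paper is about how to remove that difficulty when the hypothesis concerns a single smooth functional of the parameter.

\subsection{Local asymptotic normality in quantum statistical models}

Quantum local asymptotic normality (q-LAN) describes a model near a fixed state by a Gaussian shift. It has been formulated through quantum channels \cite{GK06,KG09}, through Connes cocycles \cite{GJ07}, and through an expansion of the square-root likelihood ratio \cite{YFG13,FY20}. We use the last formulation, which does not require independent copies or faithful states. In this setting Fujiwara and Yamagata \cite{FY23} introduced asymptotic $\cD$-invariance. They proved a representation theorem, by which limit laws of measurements are realized by a measurement on a quantum Gaussian model.

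\subsection{Efficiency of tests in classical and quantum statistics}

In a classical LAN model, a level-$\alpha$ test of $\psi(\theta)\le0$ has local power at most $1-\Phi(z_\alpha-s/\sigma)$ at alternatives with $\sqrt n\,\psi(\theta)\to s>0$. Here $\sigma^2$ is the efficient variance \cite[Theorem~15.4]{vdV}. Kumagai and Hayashi \cite{KH13} studied tests for quantum Gaussian states, comparing them by their worst power over the nuisance parameters. For this criterion Karmakar, Lahiry and Yamagata \cite[Theorems~4.1--4.3]{KLY} showed that the classical bound, and its two-sided version, hold in asymptotically $\cD$-invariant q-LAN models and are attained by measuring the efficient score.

Their proof, the only one we know, has the following steps. A subsequential version of the representation theorem of \cite{FY23} produces a limiting test in the von Neumann algebra of a classical--quantum Gaussian model. A Hunt--Stein theorem for that algebra replaces it by an invariant test. The Stone--von Neumann theorem and a commutant calculation identify the invariant tests, and the classical theory then applies. A diagonal argument and a continuity lemma return to the original sequence. Attainment comes from the quantum version of Le Cam's third lemma.

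\subsection{Our contributions}

\begin{enumerate}
\item We prove \cite[Theorems~4.1--4.3]{KLY} directly from the definitions. Let $Y$ be the efficient score. Along the least favourable line, q-LAN says that the state is close to $r(Y)\rho_0\,r(Y)$, where $r^2$ is a classical Gaussian likelihood ratio. For a test that commutes with $Y$, the problem is then classical. Any test can be made to commute approximately with the relevant functions of $Y$ by a finite average of its conjugates $e^{-\ii tY}Te^{\ii tY}$. Finally, $\cD$-invariance shows that this conjugation moves the parameter in a nuisance direction. That last fact and attainment are two special cases of one Gaussian formula.

\item The proof takes place at sample size $n$. It uses the Hilbert--Schmidt inner product, the Weierstrass approximation theorem, weak convergence on the real line, and two standard identities for the matrix geometric mean. No theorem on q-LAN is quoted, and singular covariance or commutation matrices need no separate treatment. The Gaussian bounds \cite[Theorems~3.1--3.3]{KLY} follow from the same argument, but are not used in it.
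\end{enumerate}

Several of the ideas are borrowed. Averaging a test over a nuisance group is the idea of the Hunt--Stein theorem, used in the quantum setting in \cite{KH13,KLY}; we stop at a finite average. Making a quantum testing problem commutative by such an operation is the pinching method \cite{HP91,Hay02}. Comparing states through purifications goes back to Uhlmann \cite{Uhl76}. The use of left and right multiplications of $\sqrt{\rho_0}$ underlies the representation theorem of \cite{FY23}. Our Lemma~\ref{lem:approx} is a form of the uniform integrability argument of \cite{FY20,FY23}, and Lemma~\ref{lem:shift}(ii) is a case of their third lemma. For independent copies, the correspondence between small rotations and Gaussian displacements is part of \cite{GK06,KG09}. What we add is the direct derivation of Lemma~\ref{lem:shift}(i) from the definitions, and the observation that one finite average then completes the proof.

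\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the assumptions and the power criterion. Section~\ref{sec:red} reduces the problem to the classical Neyman--Pearson lemma, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:disc} comments on the scope of the method. Appendix~\ref{app:main} deduces the theorems, and Appendix~\ref{app:lemmas} proves the two lemmas of Section~\ref{sec:red}.

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and $|\cdot|$ for the Euclidean norm. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
 \|BB^*-CC^*\|_1\le(\|B\|_2+\|C\|_2)\,\|B-C\|_2 .
\end{equation}
The standard normal law is $\gamma$, with density $\varphi$ and distribution function $\Phi$, and $\|\cdot\|_\gamma$ is the norm of $L^2(\gamma)$. We fix $\alpha\in(0,1)$ and put $z_\alpha=\Phi^{-1}(1-\alpha)$. The positive and negative parts of a real function $f$ are $f_+$ and $f_-$.

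A \emph{trigonometric polynomial} is a finite complex linear combination of the functions $e^{\ii tx}$, $t\in\R$. Those with rational frequencies are dense in $L^2(\gamma)$. Indeed, if $F$ is orthogonal to all of them, the Fourier transform of $F\varphi$ is continuous and vanishes at the rationals, so $F=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{q-LAN and asymptotic \texorpdfstring{$\cD$}{D}-invariance}

Let $\Theta\subset\R^d$ be open and fix $\theta_0\in\Theta$. For each $n$, let $\{\rho^{(n)}_\theta:\theta\in\Theta\}$ be density operators on a finite-dimensional Hilbert space. We usually suppress $n$ and write
\[
 \rho_h=\rho^{(n)}_{\theta_0+h/\sqrt n},\qquad \Omega=\sqrt{\rho_0}.
\]
For each fixed $h\in\R^d$, the state $\rho_h$ is defined for all large $n$. Limits are taken as $n\to\infty$ unless stated otherwise. The square-root likelihood ratio is an operator $R_h\ge0$ such that
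\begin{equation}\label{eq:leb}
 \rho_h=R_h\rho_0R_h+\rho_h^\perp,\qquad \rho_h^\perp\ge0,\qquad \Tr\rho_0\rho_h^\perp=0 .
\end{equation}
We take $R_0=I$. The next two definitions are the standing assumptions of \cite[Section~4]{KLY}, taken from \cite[Definitions~1.2 and~2.2]{FY23}. We write out the meaning of the remainder terms; see \cite[Section~2.2]{YFG13} and \cite{FY20}.

\begin{definition}[q-LAN]\label{def:qlan}
Let $\Delta=(\Delta^{(n)}_1,\dots,\Delta^{(n)}_d)^T$ be observables and put $W(\xi)=e^{\ii\xi^T\Delta}$. Let $J=G+\ii S\succeq0$, where $G\succ0$ is real symmetric and $S$ is real skew-symmetric. The model is \emph{q-LAN at $\theta_0$} with central sequence $\Delta$ if the following conditions hold.
\begin{enumerate}
\item[(a)] For all $r\geq 1$ and $\xi_1,\dots,\xi_r\in\R^d$, with $\zeta=\xi_1+\dots+\xi_r$,
\begin{equation}\label{eq:clt}
 \Tr\rho_0W(\xi_1)\cdots W(\xi_r)\to\exp\Big(-\tfrac12\zeta^TG\zeta-\ii\sum_{j<k}\xi_j^TS\xi_k\Big).
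\end{equation}
\item[(b)] For each $h\in\R^d$ there are observables $E_h$ and $O_h$ such that
\begin{equation}\label{eq:qlan}
 R_h+E_h=\exp\Big\{\tfrac12\Big(h^T\Delta-\tfrac12h^TGh\,I+O_h\Big)\Big\},\qquad \Tr\rho_0E_h^2\to0,
\end{equation}
and, for all $r\ge1$ and all real $u_1,v_1,\dots,u_r,v_r$,
\begin{equation}\label{eq:oD}
 \Tr\rho_0\prod_{j=1}^re^{\ii(u_jh^T\Delta+v_jO_h)}\to\exp\Big(-\tfrac12(u_1+\dots+u_r)^2\,h^TGh\Big).
\end{equation}
\end{enumerate}
\end{definition}

Equation \eqref{eq:qlan} is the exponentiated form of the usual expansion of the log-likelihood ratio. The operators $E_h$ and $O_h$ are the remainders denoted by $o_{L^2}(\rho_0)$ and $o_D(h^T\Delta,\rho_0)$ in \cite{FY23,KLY}.

\begin{definition}[Asymptotic $\cD$-invariance]\label{def:D}
Let $A=J\#J^T$ be the matrix geometric mean, extended to positive semidefinite matrices by continuity. The central sequence is \emph{asymptotically $\cD$-invariant} if, for all $\xi,\eta\in\R^d$,
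\begin{equation}\label{eq:sand}
 \Tr\big(\Omega W(\xi)\Omega W(\eta)\big)\to\exp\Big(-\tfrac12\xi^TG\xi-\tfrac12\eta^TG\eta-\xi^TA\eta\Big).
\end{equation}
\end{definition}

Both definitions are assumed throughout, except in Section~\ref{sec:gauss}. Our sign convention for $S$ is that of \cite{KLY}.

\subsection{Hypothesis testing with nuisance parameters}

Let $\psi:\Theta\to\R$ be differentiable at $\theta_0$, with $\psi(\theta_0)=0$ and gradient $c\ne0$. Thus
\begin{equation}\label{eq:psi}
 \psi_n(h):=\sqrt n\,\psi(\theta_0+h/\sqrt n)\to c^Th\qquad\text{for each }h\in\R^d .
\end{equation}
The efficient score and its asymptotic variance are
\[
 Y=c^TG^{-1}\Delta,\qquad\sigma^2=c^TG^{-1}c .
\]
In \cite{KLY} these are written $\dot\psi_{\theta_0}X^{(n)}$ and $\dot\psi_{\theta_0}\Sigma\dot\psi_{\theta_0}^T$.

A test is an operator $T_n$ with $0\le T_n\le I$, and its local power is $\beta_n(h)=\Tr\rho_hT_n$. Given sets of alternatives $H_n\subset\R^d$, the criterion of \cite{KLY} is
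\[
 \cP(T_n;H_n):=\inf_D\ \limsup_{n\to\infty}\ \inf_{h\in D\cap H_n}\beta_n(h).
\]
Here $D$ runs over the nonempty finite subsets of $\R^d$, and $\inf\varnothing=+\infty$. The one-sided and two-sided normal power functions are
\[
 b^+(t)=1-\Phi(z_\alpha-t/\sigma),\qquad
 b^\pm(t)=1-\Phi(z_{\alpha/2}-t/\sigma)+\Phi(-z_{\alpha/2}-t/\sigma).
\]
Both are continuous and equal $\alpha$ at zero. The first is increasing, and the second is even and increasing in $|t|$.

\subsection{Standard coordinates}\label{sec:std}

Replace $\Delta$, $h$ and $c$ by $G^{-1/2}\Delta$, $G^{1/2}h$ and $G^{-1/2}c$. This leaves $h^T\Delta$, $c^Th$, $Y$ and $\sigma$ unchanged and turns $J$ into $G^{-1/2}JG^{-1/2}$. Both definitions are preserved, because $M(B\#C)M^T=(MBM^T)\#(MCM^T)$ for real invertible $M$ \cite[Chapter~4]{Bha07}. After also dividing $\psi$ by $\sigma$, we may assume in all proofs that
\[
 G=I,\qquad |c|=\sigma=1,\qquad Y=c^T\Delta .
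\]
The matrices $J=I+\ii S$ and $J^T=I-\ii S$ now commute, and the geometric mean of commuting matrices is the square root of their product. Hence $A=(I-S^TS)^{1/2}$ is real symmetric and
\begin{equation}\label{eq:pyth}
 |A\xi|^2+|S\xi|^2=|\xi|^2,\qquad\xi\in\R^d .
\end{equation}

\section{Reduction to a classical testing problem}\label{sec:red}

This section is written in standard coordinates. Put
\[
 \Omega_h=R_h\Omega,\qquad r_y(x)=\exp\Big(\frac{yx}2-\frac{y^2}4\Big)=\sqrt{\frac{\varphi(x-y)}{\varphi(x)}} .
\]
Then $\|r_y\|_\gamma=1$, and $\|\Omega_h\|_2\le1$ by \eqref{eq:leb}.

\subsection{Local states and their translations}

The first lemma expresses q-LAN in terms of bounded functions of the central sequence.

\begin{lemma}\label{lem:approx}
For each unit vector $w\in\R^d$, each $y\in\R$ and each trigonometric polynomial $g$,
\[
 \|\Omega_{yw}-g(w^T\Delta)\Omega\|_2\to\|r_y-g\|_\gamma .
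\]
Moreover, $\|\rho_h-\Omega_h\Omega_h^*\|_1\to0$ for each $h\in\R^d$.
\end{lemma}

The second lemma says that the unitaries $W(\xi)$ translate the local parameter. Its proof is the only place where \eqref{eq:sand} is used.

\begin{lemma}\label{lem:shift}
For all $h,\xi\in\R^d$,
\begin{enumerate}
\item[\rm(i)] $\|W(\xi)\rho_hW(\xi)^*-\rho_{h-2S\xi}\|_1\to0$;
\item[\rm(ii)] $\Tr\rho_hW(\xi)\to\exp(\ii\xi^Th-\frac12|\xi|^2)$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}. Since $S$ is skew-symmetric, $c^TSc=0$. Conjugation by $e^{\ii tY}=W(tc)$ therefore moves $h$ without changing $c^Th$.

\subsection{Finite averages of a test}

\begin{prop}\label{prop:key}
Let $y_1,\dots,y_L$ and $a_1,\dots,a_L$ be real numbers, and let $\varepsilon>0$. There are $m\ge1$ and vectors $v_0,\dots,v_{m-1}$ orthogonal to $c$ such that every sequence of tests satisfies
\[
 \limsup_{n\to\infty}\ \sum_{\ell=1}^La_\ell\,\frac1m\sum_{j=0}^{m-1}\beta_n(y_\ell c+v_j)
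 \le\int_\R\Big(\sum_{\ell=1}^La_\ell\,\varphi(x-y_\ell)\Big)_+dx+\varepsilon .
\]
\end{prop}

\begin{proof}
Fix $\tau\in(0,1)$, and choose trigonometric polynomials $g_\ell$ with rational frequencies such that $\|g_\ell-r_{y_\ell}\|_\gamma\le\tau$. All these frequencies are integer multiples of some $\delta>0$. Put
\[
 U=e^{\ii\delta Y},\qquad \bar T=\frac1m\sum_{j=0}^{m-1}U^{-j}T_nU^j,\qquad v_j=-2j\delta Sc,\qquad f=\sum_\ell a_\ell|g_\ell|^2 .
\]

\emph{The averaged test is almost classical.} We have $0\le\bar T\le I$, and
\[
 U^{-1}\bar TU-\bar T=\frac1m\,(U^{-m}T_nU^m-T_n).
\]
Hence $\|[\bar T,U^k]\|\le|k|/m$ for each integer $k$. If $F$ is continuous with period $2\pi/\delta$, the Weierstrass theorem then gives $\|[\bar T,F(Y)]\|\to0$ as $m\to\infty$, uniformly in $n$ and $T_n$. Apply this to the functions $\overline{g_\ell}$, $p=\sqrt{f_+}$ and $q=\sqrt{f_-}$. Up to errors whose operator norms tend to zero in the same sense,
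\[
 \sum_\ell a_\ell\,g_\ell(Y)^*\bar Tg_\ell(Y)\ \approx\ \bar Tf(Y)\ \approx\ p(Y)\bar Tp(Y)-q(Y)\bar Tq(Y).
\]
Both ends are self-adjoint, and the right end is at most $p(Y)^2=f_+(Y)$. So we can fix $m$, independently of $n$ and $T_n$, such that
\begin{equation}\label{eq:opineq}
 \sum_\ell a_\ell\,g_\ell(Y)^*\bar Tg_\ell(Y)\le f_+(Y)+\tau I .
\end{equation}

\emph{Its power is the averaged power.} Lemma~\ref{lem:shift}(i) with $\xi=j\delta c$ gives
\[
 \frac1m\sum_{j=0}^{m-1}\beta_n(y_\ell c+v_j)=\Tr\rho_{y_\ell c}\bar T+o(1).
\]
By Lemma~\ref{lem:approx} and \eqref{eq:cs}, this differs from $\Tr\rho_0\,g_\ell(Y)^*\bar Tg_\ell(Y)$ by at most $(2+\tau)\tau+o(1)\le3\tau+o(1)$.

\emph{Conclusion.} By \eqref{eq:clt}, the law of $Y$ in the state $\rho_0$ converges to $\gamma$, so $\Tr\rho_0f_+(Y)\to\int f_+\,d\gamma$. Also $\int\big||g_\ell|^2-r_{y_\ell}^2\big|\,d\gamma\le3\tau$ by the Cauchy--Schwarz inequality. Taking the expectation of \eqref{eq:opineq} in $\rho_0$ therefore bounds the upper limit in the statement by
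\[
 \int\Big(\sum_\ell a_\ell\,r_{y_\ell}^2\Big)_+d\gamma+\tau+6\tau\sum_\ell|a_\ell| .
\]
Since $r_y(x)^2\varphi(x)=\varphi(x-y)$, it suffices to take $\tau$ small.
\end{proof}

The integral in Proposition~\ref{prop:key} is the quantity that appears in the usual proof of the Neyman--Pearson lemma.

\begin{corollary}\label{cor:NP}
Let $y_0\in\R$, and suppose that $\limsup_n\beta_n(h)\le\alpha$ whenever $c^Th=y_0$. For all $y>0$ and $\varepsilon>0$ there are nonempty finite sets $D^+\subset\{h:c^Th-y_0=y\}$ and $D^\pm\subset\{h:|c^Th-y_0|=y\}$ such that
\[
 \limsup_{n\to\infty}\min_{h\in D^\bullet}\beta_n(h)\le b^\bullet(y)+\varepsilon,\qquad\bullet\in\{+,\pm\}.
\]
\end{corollary}

\begin{proof}
Consider the functions
\[
 f^+(x)=\varphi(x-y)-\lambda^+\varphi(x),\qquad
 f^\pm(x)=\tfrac12\varphi(x-y)+\tfrac12\varphi(x+y)-\lambda^\pm\varphi(x),
\]
with $\lambda^+=e^{yz_\alpha-y^2/2}$ and $\lambda^\pm=e^{-y^2/2}\cosh(yz_{\alpha/2})$. They are positive exactly on $\{x>z_\alpha\}$ and $\{|x|>z_{\alpha/2}\}$, respectively. Thus $\int(f^\bullet)_+\,dx=b^\bullet(y)-\lambda^\bullet\alpha$.

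Apply Proposition~\ref{prop:key} to the combination $f^\bullet(x-y_0)$. Let $D^+$ consist of the points $(y_0+y)c+v_j$, and $D^\pm$ of the points $(y_0\pm y)c+v_j$. A minimum is at most an average, so
\[
 \min_{h\in D^\bullet}\beta_n(h)\le\frac{\lambda^\bullet}m\sum_{j=0}^{m-1}\beta_n(y_0c+v_j)+b^\bullet(y)-\lambda^\bullet\alpha+\varepsilon+o(1).
\]
The first term on the right has upper limit at most $\lambda^\bullet\alpha$.
\end{proof}

\section{Efficient testing in q-LAN models}\label{sec:main}

We state the results in the original coordinates. The proofs are in Appendix~\ref{app:main}.

\subsection{One-sided tests}

\begin{theorem}\label{thm:one}
Suppose that the tests $T_n$ satisfy
\begin{equation}\label{eq:level1}
 \limsup_{n\to\infty}\beta_n(h)\le\alpha\qquad\text{whenever }c^Th<0 .
\end{equation}
This holds, in particular, if each $T_n$ has level $\alpha$ for the null hypothesis $\psi(\theta)\le0$. Then, for every $s>0$,
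\[
 \cP\big(T_n;\{h:\psi_n(h)\ge s\}\big)\le1-\Phi\Big(z_\alpha-\frac s\sigma\Big).
\]
The spectral projections $T_n^+=\{Y>z_\alpha\sigma\}$ have limiting power $b^+(c^Th)$ at every $h$. In particular, they have limiting rejection probability $\alpha$ at $\theta_0$ and satisfy \eqref{eq:level1}. They give equality for every $s>0$.
\end{theorem}

\subsection{Two-sided tests}

\begin{theorem}\label{thm:two}
Suppose that the tests $T_n$ satisfy
\begin{equation}\label{eq:level2}
 \limsup_{n\to\infty}\beta_n(h)\le\alpha\qquad\text{whenever }c^Th=0 .
\end{equation}
This holds in each of the following cases.
\begin{enumerate}
\item[\rm(a)] Each $T_n$ has level $\alpha$ for the null hypothesis $\psi(\theta)=0$, the function $\psi$ is continuous near $\theta_0$, and $\|\rho_{h_n}-\rho_h\|_1\to0$ whenever $h_n\to h$.
\item[\rm(b)] Each $T_n$ has level $\alpha$ for the tangent null hypothesis $c^Th=0$.
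\end{enumerate}
Then, for every $s>0$, and for both $H_n=\{h:|\psi_n(h)|\ge s\}$ and $H_n=\{h:|c^Th|\ge s\}$,
\[
 \cP(T_n;H_n)\le1-\Phi\Big(z_{\alpha/2}-\frac s\sigma\Big)+\Phi\Big(-z_{\alpha/2}-\frac s\sigma\Big).
\]
The spectral projections $T_n^\pm=\{|Y|>z_{\alpha/2}\sigma\}$ have limiting power $b^\pm(c^Th)$ at every $h$. This equals $\alpha$ if $c^Th=0$ and exceeds $\alpha$ otherwise. They give equality for every $s>0$ and both choices of $H_n$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:one} contains \cite[Theorem~4.1]{KLY}. Cases (a) and (b) of Theorem~\ref{thm:two} contain Theorems~4.2 and~4.3 of that paper, where the tests are also required to be unbiased. Unbiasedness is unnecessary because the alternatives are symmetric, as in the classical maximin theory \cite[Chapter~8]{LR05}. Under \eqref{eq:level1} and \eqref{eq:level2}, the optimal tests themselves belong to the class over which the bound is taken. Both relaxations could also be obtained by adapting the argument of \cite{KLY}.
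\end{remark}

\subsection{Quantum Gaussian models}\label{sec:gauss}

Let $\cM$ be the von Neumann algebra generated by a strongly continuous family of unitaries $W(\xi)=e^{\ii\xi^TX}$, $\xi\in\R^d$, with $W(\xi)W(\eta)=e^{-\ii\xi^TS\eta}W(\xi+\eta)$. The real skew-symmetric matrix $S$ may be singular. Let $V\succ0$, and let $\phi_h$, $h\in\R^d$, be normal states on $\cM$ with
\[
 \phi_h(W(\xi))=\exp\big(\ii\xi^Th-\tfrac12\xi^TV\xi\big).
\]
Fix $c\ne0$, and define $b^+$ and $b^\pm$ with $\sigma^2=c^TVc$. The following statement contains \cite[Theorems~3.1--3.3]{KLY}.

\begin{theorem}\label{thm:gauss}
Let $T\in\cM$ satisfy $0\le T\le I$, and suppose that $\phi_h(T)\le\alpha$ whenever $c^Th=0$. Then, for every $s>0$,
\[
 \inf_{c^Th=s}\phi_h(T)\le b^+(s),\qquad\inf_{|c^Th|=s}\phi_h(T)\le b^\pm(s).
\]
The projections $\{c^TX>z_\alpha\sigma\}$ and $\{|c^TX|>z_{\alpha/2}\sigma\}$ have powers $b^+(c^Th)$ and $b^\pm(c^Th)$, and so attain these bounds.
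\end{theorem}

\section{Discussion}\label{sec:disc}

The argument shows which nuisance parameter is responsible for the quantum bound. In standard coordinates, every local parameter used in Corollary~\ref{cor:NP} lies in the span of $c$ and $Sc$. The direction $c$ is least favourable, as it is classically. Ignorance of the parameter along $Sc$ removes any advantage from measurements that do not commute with $Y$. If $Sc=0$, then all the $v_j$ vanish and no nuisance parameter is needed.

The representation theorem of \cite{FY23} gives more than is needed for this problem. It treats general outcome spaces and $\cD$-extendible models, and we do not recover it. The adaptive Wald tests and the comparison with weak Schur sampling in \cite[Sections~5 and~6]{KLY} are separate results, which we have not revisited.

\appendix

\section{Proofs of the main theorems}\label{app:main}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
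We use standard coordinates. In the one-sided case put $\kappa(h)=c^Th$ and $b=b^+$. In the two-sided case put $\kappa(h)=|c^Th|$ and $b=b^\pm$. Let $H_n$ be any of the sets of alternatives in the statements. By \eqref{eq:psi}, a fixed $h$ is eventually in $H_n$ if $\kappa(h)>s$, and eventually outside $H_n$ if $\kappa(h)<s$.

\emph{The upper bound.} Let $\varepsilon>0$. Apply Corollary~\ref{cor:NP} with $(y_0,y)=(-\varepsilon,s+2\varepsilon)$ in the one-sided case and $(y_0,y)=(0,s+\varepsilon)$ in the two-sided case. On the resulting finite set $D$ we have $\kappa=s+\varepsilon$, so $D\subset H_n$ eventually. Hence $\cP(T_n;H_n)\le b(s+2\varepsilon)+\varepsilon$. Let $\varepsilon\downarrow0$.

\emph{Attainment.} By Lemma~\ref{lem:shift}(ii) with $\xi=tc$ and L\'evy's continuity theorem, the law of $Y$ in the state $\rho_h$ converges to $N(c^Th,1)$. The proposed tests therefore have limiting power $b(c^Th)=b(\kappa(h))$. They satisfy \eqref{eq:level1} or \eqref{eq:level2}, so the upper bound applies to them. Conversely, for any finite $D$, all points of $D\cap H_n$ have $\kappa\ge s$ once $n$ is large. This gives $\cP\ge b(s)$ for these tests.

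\emph{The level conditions.} If $c^Th<0$, then $\psi_n(h)<0$ eventually, so level $\alpha$ for $\psi\le0$ implies \eqref{eq:level1}. Case (b) of Theorem~\ref{thm:two} is immediate. In case (a), fix $h$ with $c^Th=0$. For each $t\in(0,1]$ we have $\psi_n(h\pm tc)\to\pm t$, so the continuous function $u\mapsto\psi_n(h+uc)$ eventually has a zero in $[-t,t]$. Let $u_n$ be a zero of least modulus in $[-1,1]$, and put $h_n=h+u_nc$. Then $h_n\to h$ and
\[
 \beta_n(h)\le\beta_n(h_n)+\|\rho_{h_n}-\rho_h\|_1\le\alpha+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
After a linear change of coordinates and a scaling of $c$, assume $V=I$ and $|c|=1$. The observable $Y=c^TX$ has law $N(c^Th,1)$ in $\phi_h$, which gives the last assertion.

The span of the $W(\xi)$ is an ultraweakly dense $*$-subalgebra of $\cM$, so a normal state is determined by its values on them. The relation $W(\xi)^*W(\zeta)W(\xi)=e^{-2\ii\zeta^TS\xi}W(\zeta)$ thus gives
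\begin{equation}\label{eq:gshift}
 \phi_h\big(W(\xi)^*\,\cdot\,W(\xi)\big)=\phi_{h-2S\xi}.
\end{equation}
Let $\Omega$ now be the cyclic vector in the GNS representation of $\phi_0$, and put $\Omega_{yc}=r_y(Y)\Omega$. For real $t$ and $t'$, with $\zeta=\xi+(t+t')c$,
\[
 \big\langle\Omega,e^{\ii t'Y}W(\xi)e^{\ii tY}\Omega\big\rangle=\exp\big(-\tfrac12\zeta^T\zeta-\ii(t'-t)c^TS\xi\big).
\]
Since $Y$ has law $\gamma$ in $\phi_0$, the map $t\mapsto e^{\ii tY}\Omega$ is entire, and we may continue this identity to $t=t'=-\ii y/2$. This yields $\langle\Omega_{yc},W(\xi)\Omega_{yc}\rangle=\phi_{yc}(W(\xi))$. Hence
\begin{equation}\label{eq:gapprox}
 \phi_{yc}=\langle\Omega_{yc},\,\cdot\;\Omega_{yc}\rangle,\qquad\|\Omega_{yc}-g(Y)\Omega\|=\|r_y-g\|_\gamma
\end{equation}
for every trigonometric polynomial $g$.

Equations \eqref{eq:gshift} and \eqref{eq:gapprox} are exact versions of Lemmas~\ref{lem:shift}(i) and~\ref{lem:approx}, and the derivation of \eqref{eq:opineq} is valid for operators on any Hilbert space. The proofs of Proposition~\ref{prop:key} and Corollary~\ref{cor:NP} therefore apply with $\phi_h(T)$ in place of $\beta_n(h)$ and the limits omitted. Take $y_0=0$ and $y=s$, and let $\varepsilon\downarrow0$.
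\end{proof}

\section{Proofs of the technical lemmas}\label{app:lemmas}

We work in standard coordinates. Twice we use the following fact: if $\|B_n\|_2,\|C_n\|_2\le1$ and $|\Tr B_n^*C_n|\to1$, then $\|C_n-\lambda_nB_n\|_2\to0$, where $\lambda_n$ is the phase of $\Tr B_n^*C_n$.

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $h=yw$. If $y\ne0$, put $\Lambda=w^T\Delta+O_h/y$, so that \eqref{eq:qlan} reads $R_h+E_h=r_y(\Lambda)$. If $y=0$, the same equation holds with $\Lambda=w^T\Delta$ and $E_h=0$. Thus
\[
 \|\Omega_h-r_y(\Lambda)\Omega\|_2=\|E_h\Omega\|_2\to0 .
\]
By \eqref{eq:oD} with two factors, $\Tr\rho_0\,e^{-\ii tw^T\Delta}e^{\ii t\Lambda}\to1$ for each real $t$. Expanding the square gives $\|e^{\ii t\Lambda}\Omega-e^{\ii tw^T\Delta}\Omega\|_2\to0$. Consequently $\|g(\Lambda)\Omega-g(w^T\Delta)\Omega\|_2\to0$, and, by \eqref{eq:clt}, the law $\mu_n$ of $\Lambda$ in the state $\rho_0$ converges weakly to $\gamma$.

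It remains to show that $\|(r_y-g)(\Lambda)\Omega\|_2^2=\int|r_y-g|^2\,d\mu_n$ tends to $\|r_y-g\|_\gamma^2$. Since $\|\Omega_h\|_2\le1$, we have $\limsup\int r_y^2\,d\mu_n\le1$. The portmanteau theorem gives $\liminf\int r_y^2\,d\mu_n\ge\int r_y^2\,d\gamma=1$. So the integral of $r_y^2$ converges to the correct limit. This bound also makes $r_y$ uniformly integrable under $\mu_n$. As $g$ is bounded and continuous, the integrals of $r_y\bar g$ and $|g|^2$ converge as well. This proves the first claim.

Taking $g=0$ gives $\|\Omega_h\|_2\to1$. By \eqref{eq:leb}, the operator $\rho_h-\Omega_h\Omega_h^*$ is positive, so its trace norm is $1-\|\Omega_h\|_2^2\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
We show that, for all $h,k,\xi,\eta\in\R^d$,
\begin{equation}\label{eq:master}
\begin{aligned}
 \Tr\big(\Omega_k^*W(\xi)\Omega_hW(-\eta)\big)\to\exp\Big(&-\tfrac12|\eta-A\xi|^2-\tfrac18|k-h+2S\xi|^2\\
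 &+\tfrac\ii2(h+k)^T(\xi-A\eta)+\tfrac\ii4k^TSh\Big).
\end{aligned}
\end{equation}

\emph{Deduction of the lemma.} Take $k=h-2S\xi$ and $\eta=A\xi$. The limit in \eqref{eq:master} then has modulus one, so $\|W(\xi)\Omega_h-\lambda_n\Omega_kW(\eta)\|_2\to0$ for some phases $\lambda_n$. Multiplying an operator $B$ on the right by a unitary does not change $BB^*$. Hence \eqref{eq:cs} gives
\[
 \|W(\xi)\Omega_h\Omega_h^*W(\xi)^*-\Omega_k\Omega_k^*\|_1\to0,
\]
and (i) follows from the last claim of Lemma~\ref{lem:approx}. For (ii), take $k=h$ and $\eta=0$, and use \eqref{eq:pyth} and the same claim.

\emph{The formula with unitaries in place of likelihood ratios.} For $a,b\in\R^d$, put
\[
 \zeta=a+\xi+b,\qquad\omega=a^TS\xi+a^TSb+\xi^TSb .
\]
By \eqref{eq:clt}, $\Tr\rho_0W(-\zeta)W(a)W(\xi)W(b)\to e^{-\ii\omega}$. It follows that
\[
 \|W(a)W(\xi)W(b)\Omega-e^{-\ii\omega}W(\zeta)\Omega\|_2\to0 .
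\]
Now \eqref{eq:sand} gives
\begin{equation}\label{eq:Q}
\begin{gathered}
 \Tr\big(\Omega W(a)\,W(\xi)\,W(b)\Omega\,W(-\eta)\big)\to e^{Q(a,b)},\\
 Q(a,b)=-\tfrac12\zeta^T\zeta-\tfrac12|\eta|^2+\zeta^TA\eta-\ii\omega .
\end{gathered}
\end{equation}
We regard $Q$ as a polynomial in $a$ and $b$, so that it is also defined for complex arguments.

\emph{A substitution rule.} Let $w$ be a unit vector, let $\|B_n\|_2\le1$, and let $P(t)=-t^2/2+p_1t+p_0$ with $p_0,p_1\in\C$. We claim that, for each $y\in\R$,
\begin{equation}\label{eq:sub}
 \Tr\big(B_nW(tw)\Omega\big)\to e^{P(t)}\ \text{ for all }t\in\R
 \quad\Longrightarrow\quad
 \Tr\big(B_n\Omega_{yw}\big)\to e^{P(-\ii y/2)-y^2/4}.
\end{equation}
The function $F(x)=\exp(p_0+p_1^2/2-\ii p_1x)$ lies in $L^2(\gamma)$ and satisfies $\int F(x)e^{\ii tx}\,d\gamma(x)=e^{P(t)}$ for all $t\in\C$. Using real $t$ and linearity, we get $\Tr(B_n\,g(w^T\Delta)\Omega)\to\int Fg\,d\gamma$ for every trigonometric polynomial $g$. By Lemma~\ref{lem:approx},
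\[
 \limsup_{n\to\infty}\Big|\Tr(B_n\Omega_{yw})-\int Fr_y\,d\gamma\Big|\le(1+\|F\|_\gamma)\,\|r_y-g\|_\gamma ,
\]
and the right side can be made arbitrarily small. Taking $t=-\ii y/2$ gives $\int Fr_y\,d\gamma=e^{P(-\ii y/2)-y^2/4}$, which proves \eqref{eq:sub}. The rule also holds with $\Omega W(tw)$ and $\Omega_{yw}^*$ in place of $W(tw)\Omega$ and $\Omega_{yw}$. Indeed, $r_y$ is real, so
\[
 \|\Omega_{yw}^*-\Omega\,g(w^T\Delta)\|_2=\|\Omega_{yw}-\bar g(w^T\Delta)\Omega\|_2\to\|r_y-g\|_\gamma .
\]

\emph{Proof of \eqref{eq:master}.} If either argument of $Q$ is set equal to $tw$ and the other is held fixed, the result is a polynomial in $t$ with leading term $-t^2/2$. We may therefore apply the rule to \eqref{eq:Q} twice, using cyclicity of the trace. First replace $W(b)\Omega$ by $\Omega_h$, for each real $a$, and then replace $\Omega W(a)$ by $\Omega_k^*$. The limit in \eqref{eq:master} thus exists and is the exponential of
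\[
 Q(-\ii k/2,-\ii h/2)-\tfrac14(|h|^2+|k|^2).
\]
At this point $\zeta=\xi-\frac\ii2(h+k)$ and $-\ii\omega=-\frac12(k-h)^TS\xi+\frac\ii4k^TSh$. The imaginary part of the exponent is then the one in \eqref{eq:master}. By the parallelogram law, its real part is
\[
 -\tfrac12|\xi|^2-\tfrac12|\eta|^2+\xi^TA\eta-\tfrac12(k-h)^TS\xi-\tfrac18|k-h|^2 .
\]
Substituting $|\xi|^2=|A\xi|^2+|S\xi|^2$ from \eqref{eq:pyth} turns this into $-\frac12|\eta-A\xi|^2-\frac18|k-h+2S\xi|^2$.
\end{proof}

\end{document}
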